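\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\stackrel{p}{\to}}

\title{From directions to brackets: A short proof of ratio consistency for the refined half-space depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Einmahl, Li and Liu (2015) corrected the empirical half-space depth in the tail by extreme value methods. They proved that the ratio of the corrected depth to the true depth tends to 1, uniformly on a region reaching far beyond the data. Their multivariate proof rests on Alexander's ratio limit theorem for Vapnik--Chervonenkis classes. We give an elementary proof under the same assumptions. The tail estimator is monotone in the observations, and all projections of the data can be bracketed by finitely many univariate samples with nearly equal relative tails. The theorem thus reduces to a univariate statement that follows from the strong law of large numbers. We also give a short proof of their one-dimensional theorem, for all values of the extreme value index at once.
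\end{abstract}

\section{Introduction}\label{sec1}

The half-space depth of Tukey (1975) calls a point central if every half-space containing it has substantial probability. Its sample version vanishes off the convex hull of the observations, so it cannot rank outlying points. Einmahl, Li and Liu (2015), henceforth ELL, removed this defect by fitting a tail model to each one-dimensional projection of the sample.

To fix notation, take an i.i.d.\ sample $\X_1,\ldots,\X_n$ from a law $P$ on $\R^d$. For a unit vector $\uu$ put $S_\uu(w)=\PP(\uu^T\X_1\ge w)$. The depth and its refined estimator are
\begin{equation}\label{depth}
D(\x)=\inf_{\|\uu\|=1}S_\uu(\uu^T\x),\qquad
R_n(\x)=\inf_{\|\uu\|=1}\widehat S_\uu(\uu^T\x),
\end{equation}
where $\widehat S_\uu$ is the empirical survival function of the $\uu^T\X_i$, continued by a fitted tail beyond a high order statistic. The main theorem of ELL (Theorem~\ref{th2} below) states that, for heavy-tailed $P$, the ratio $R_n/D$ tends to 1 uniformly on $\{D\ge\delta_n\}$, for levels $\delta_n$ of smaller order than $1/n$.

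The difficulty is the continuum of directions. ELL first show that the tail probabilities, and then the tail quantiles, of the projections converge uniformly in $\uu$. They next bound the mass of the union of all half-spaces of small probability, in order to apply Theorem~5.1 of Alexander (1987) on weighted empirical processes. Finally they pass from half-spaces to depth by a case analysis, which uses results of Donoho and Gasko (1992) and the monotonicity of depth along rays. We know of no other proof. Among later works, He and Einmahl (2017) estimate extreme depth regions in a similar model, and Singha, Kratz and Vadlamani (2025) obtain ratio limits for the empirical depth, again from Alexander's theorem. Goix, Sabourin and Cl\'emen\c{c}on (2015) give Vapnik--Chervonenkis inequalities adapted to rare events.

The aim of this paper is to show that none of this machinery is needed for Theorem~\ref{th2}. For all $\uu$ near a fixed direction $\vv$,
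\[
\vv^T\X_i-\eta\|\X_i\|_\infty\le\uu^T\X_i\le\vv^T\X_i+\eta\|\X_i\|_\infty .
\]
When $\eta$ is small, the survival functions of the two outer variables have ratio close to 1 on the \emph{whole} real line. The estimator increases with the data, so $\widehat S_\uu$ is trapped between the estimators computed from these two samples. Since the sphere is compact, finitely many such pairs serve for all directions, all levels and all $n$.

The ingredients are classical. Bracketing goes back to Blum (1955) and DeHardt (1971). Lemma~\ref{l1} is a form of the univariate ratio theorem of Chang (1955); see also Wellner (1978). Lemma~\ref{l2} is the usual calculation for an estimator of the type of Weissman (1978); compare de Haan and Ferreira (2006), Section~4.4. Comparing two infima term by term is done for the empirical depth in ELL and in Singha, Kratz and Vadlamani (2025). What we add is the choice of brackets and their application to the extrapolated estimator itself.

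Section~\ref{sec2} states the two theorems of ELL, and Section~\ref{sec3} comments on the scope of the method. The proofs are in Section~\ref{sec4}.

\section{Methodology and main results}\label{sec2}

Throughout, the integers $k=k_n<n/2$ and the levels $\delta_n\in(0,1/2)$ satisfy
\begin{equation}\label{k}
k\to\infty,\qquad k/n\to0,\qquad n\delta_n\to0\qquad\mbox{as } n\to\infty.
\end{equation}
For a real i.i.d.\ sample $Y_1,\ldots,Y_n$ with order statistics $Y_{1:n}\le\cdots\le Y_{n:n}$, we write
\[
S(w)=\PP(Y_1\ge w),\qquad S_n(w)=\frac1n\#\{i:Y_i\ge w\},\qquad Z=Y_{n-k:n}.
\]

\subsection{Dimension one}\label{sec2.1}

Let the $Y_i$ have a continuous distribution function $F$ and empirical distribution function $F_n$, so that $D=\min(F,S)$. Suppose that $V(t)=F^{-1}(1-1/t)$ is differentiable and that, for some $\gamma\in\R$, some $\rho<0$ and some function $A(t)\to0$ of eventually constant sign,
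\begin{equation}\label{second}
\lim_{t\to\infty}\frac{V'(tx)/V'(t)-x^{\gamma-1}}{A(t)}=x^{\gamma-1}\frac{x^\rho-1}{\rho},\qquad x>0.
\end{equation}
With $a=(n/k)V'(n/k)$ and estimators $\hat\gamma$ and $\hat a$, suppose also that
\begin{equation}\label{est1}
\sqrt k\,A(n/k)=O(1),\qquad \sqrt k(\hat\gamma-\gamma)=O_p(1),\qquad \sqrt k(\hat a/a-1)=O_p(1).
\end{equation}
In the right tail $x\ge Z$, the refined depth is
\[
R_n(x)=\frac kn\Bigl(\max\Bigl[0,\,1+\hat\gamma\,\frac{x-Z}{\hat a}\Bigr]\Bigr)^{-1/\hat\gamma},
\]
with expressions at $\hat\gamma=0$ understood as limits. In the left tail $x\le Y_{k+1:n}$ it is defined in the same way from the $-Y_i$. In between, $R_n=\min(F_n,S_n)$. Put $w_\gamma(t)=t^{-\gamma}\int_1^ts^{\gamma-1}\log s\,ds$.

\begin{theorem}[ELL, Theorem 1]\label{th1}
Assume (\ref{k}). Suppose that (\ref{second}), (\ref{est1}) and $w_\gamma(k/(n\delta_n))/\sqrt k\to0$ hold, together with their counterparts for the left tail. Then
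\[
\sup_{x:\,D(x)\ge\delta_n}\Bigl|\frac{R_n(x)}{D(x)}-1\Bigr|\pto0 .
\]
\end{theorem}

\subsection{Higher dimensions}\label{sec2.2}

Now let $d\ge2$, and let $\|\cdot\|$ be the Euclidean norm. The law $P$ is taken to be multivariate regularly varying with index $\alpha=1/\gamma>0$; see Jessen and Mikosch (2006). That is, there is a measure $\nu$, finite on sets bounded away from the origin and satisfying $\nu(rB)=r^{-\alpha}\nu(B)$ for $r>0$, such that
\begin{equation}\label{mrv}
\lim_{t\to\infty}\frac{\PP(\X_1\in tB)}{\PP(\|\X_1\|\ge t)}=\nu(B)
\end{equation}
whenever the Borel set $B$ is bounded away from the origin and $\nu(\partial B)=0$. The remaining conditions of ELL are
\begin{gather}
t^\alpha\,\PP(\|\X_1\|>t)\to c\in(0,\infty)\qquad\mbox{as } t\to\infty,\label{rad}\\
S_\uu\mbox{ is continuous for every unit vector }\uu,\label{cont}\\
\inf_{\|\uu\|=1}\nu\{\x:\uu^T\x\ge1\}>0,\label{pos}\\
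\sqrt k(\hat\gamma-\gamma)=O_p(1).\label{est2}
\end{gather}
One estimator $\hat\alpha=1/\hat\gamma$ is used for all directions, and it may depend on the data in any way. Given a real sample $Y_1,\ldots,Y_n$, set
\begin{equation}\label{Shat}
\widehat S(w)=\begin{cases}S_n(w),&w\le Z,\\[2pt] \dfrac kn\Bigl(\dfrac wZ\Bigr)^{-\hat\alpha},&w>Z.\end{cases}
\end{equation}
Let $\widehat S_\uu$ be this function for $Y_i=\uu^T\X_i$, and define $R_n$ by (\ref{depth}). This is the estimator of ELL, who write $1-\widehat F_\uu(w-)$ for $\widehat S_\uu(w)$. Formula (\ref{Shat}) presupposes $Z>0$ and $\hat\alpha>0$. We shall see that, with probability tending to one, this holds in all directions at once.

\begin{theorem}[ELL, Theorem 2]\label{th2}
Assume (\ref{k}), (\ref{mrv})--(\ref{est2}) and $\log(n\delta_n)/\sqrt k\to0$. Then
\[
\sup_{\x:\,D(\x)\ge\delta_n}\Bigl|\frac{R_n(\x)}{D(\x)}-1\Bigr|\pto0 .
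\]
\end{theorem}

\begin{rem}
The proof gives more: $\widehat S_\uu(w)/S_\uu(w)\pto1$ uniformly over all $(\uu,w)$ with $S_\uu(w)\ge\delta_n$. Moreover, (\ref{est2}) and the condition on $\log(n\delta_n)$ are used only through their consequence
\begin{equation}\label{rate}
(\hat\alpha-\alpha)\log\frac{k}{n\delta_n}\pto0 .
\end{equation}
\end{rem}

\section{Concluding remarks}\label{sec3}

The brackets remove the need for any uniform limit theorem over directions, whether for the distribution or for the sample. Because the extrapolated estimator is bracketed as a whole, we also never have to ask on which side of the threshold a minimizing direction falls.

Heavy tails are essential to this argument. For the standard normal law, the ratio of the survival functions of $\vv^T\X_1\pm\eta\|\X_1\|_\infty$ is unbounded for every $\eta>0$. Alexander's theorem, which also covers light tails, is therefore not superseded in general.

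\section{Proofs}\label{sec4}

Both theorems use the following lemma. Apart from it, the two proofs are independent.

\begin{lemma}\label{l1}
If $S$ is continuous, then
\[
\frac nk\,S(Z)=1+O_p(k^{-1/2})\qquad\mbox{and}\qquad\sup_{w\le Z}\Bigl|\frac{S_n(w)}{S(w)}-1\Bigr|\pto0 .
\]
\end{lemma}

\begin{proof}
The $S(Y_i)$ are i.i.d.\ uniform on $(0,1)$. Let $U_1\le\cdots\le U_n$ be their order statistics, and put $U_{n+1}=1$. Recall that $(U_j)_{j\le n+1}$ has the law of $(\Gamma_j/\Gamma_{n+1})_{j\le n+1}$, where $\Gamma_j$ is the $j$th partial sum of an i.i.d.\ standard exponential sequence. Since $S(Z)=U_{k+1}$, the first claim follows from Chebyshev's inequality.

If $w\le Z$, then $j=nS_n(w)$ exceeds $k$ and $U_j\le S(w)\le U_{j+1}$. Thus $S(w)/S_n(w)$ lies between $nU_j/j$ and $nU_{j+1}/j$. As $\Gamma_j/j\to1$ almost surely and $k\to\infty$, both bounds tend to 1 in probability, uniformly in $k<j\le n$.
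\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Lemma~\ref{l1}, applied to the $Y_i$ and to the $-Y_i$, shows that $S_n/S$ and $F_n/F$ tend to 1 uniformly on $(Y_{k+1:n},Z)$. Hence so does $R_n/D$. By symmetry it remains to treat $x\ge Z$. We may assume $k/(2n)\le S(Z)\le2k/n<1/2$, so that $D(x)=S(x)$.

We use two textbook facts. First, if $\ell$ is measurable, $B>0$, $\rho<0$ and $(\ell(tx)-\ell(t))/B(t)\to(x^\rho-1)/\rho$ for all $x>0$, then $\ell(\infty)$ is finite and $\ell(\infty)-\ell(t)\sim B(t)/|\rho|$ is regularly varying with index $\rho$ [de Haan and Ferreira (2006), Theorem~B.2.2]. Second, $\sup_{s\ge t}g(s)\sim g(t)$ if $g$ is regularly varying with negative index [Bingham, Goldie and Teugels (1987), Theorem~1.5.3]. By (\ref{second}), these apply with $B=|A|$ and $\ell(t)=\pm\log(t^{1-\gamma}V'(t))$, the sign being that of $A$. Since $A(n/k)=O(k^{-1/2})$, there is a constant $K>0$ with
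\begin{equation}\label{Vprime}
V'(t)=Kt^{\gamma-1}\bigl(1+O(k^{-1/2})\bigr)\qquad\mbox{uniformly in } t\ge n/(2k).
\end{equation}

Put $m=2k/(n\delta_n)$ and
\[
I(y)=y^{-\gamma}\int_1^ys^{\gamma-1}(1+\log s)\,ds=\int_1^yr^{-\gamma-1}\bigl(1+\log(y/r)\bigr)\,dr .
\]
The function $I$ is increasing. Like $w_\gamma$, it has exact order $\log y$, $\log^2y$ or $y^{-\gamma}$ at infinity, according as $\gamma$ is positive, zero or negative. So $I(m)$ and $\log m$ are $o(\sqrt k)$.

Let $\tau=1/S(Z)$. Lemma~\ref{l1}, (\ref{est1}) and (\ref{Vprime}) give $\hat a=K\tau^\gamma(1+O_p(k^{-1/2}))$. Also $s^{\hat\gamma-\gamma}=1+O_p(k^{-1/2})\log s$ uniformly in $s\in[1,m]$. Therefore, uniformly in such $s$,
\[
\tau V'(\tau s)/\hat a=s^{\hat\gamma-1}+O_p(k^{-1/2})\,s^{\gamma-1}(1+\log s).
\]
For $x\ge Z$ with $S(x)\ge\delta_n$, let $y=S(Z)/S(x)\in[1,m]$. Continuity of $V$ gives $Z=V(\tau)$ and $x=V(\tau y)$. Integrating over $[1,y]$, we find
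\[
\frac{x-Z}{\hat a}=\frac{y^{\hat\gamma}-1}{\hat\gamma}+y^{\hat\gamma}\theta(x),
\qquad\mbox{where } \sup_x|\theta(x)|=O_p\bigl(I(m)/\sqrt k\bigr)=o_p(1).
\]
Hence $1+\hat\gamma(x-Z)/\hat a=y^{\hat\gamma}(1+\hat\gamma\theta(x))$, and
\[
\frac{R_n(x)}{S(x)}=\frac{k}{nS(Z)}\bigl(1+\hat\gamma\theta(x)\bigr)^{-1/\hat\gamma}\pto1
\]
uniformly in these $x$.
\end{proof}

From here on, the assumptions of Theorem~\ref{th2} hold. The next lemma treats a single real sample, and the one after it supplies the brackets.

\begin{lemma}\label{l2}
If $S$ is continuous and $w^\alpha S(w)$ has a limit in $(0,\infty)$ as $w\to\infty$, then $Z\pto\infty$ and
\[
\sup_{w:\,S(w)\ge\delta_n/2}\Bigl|\frac{\widehat S(w)}{S(w)}-1\Bigr|\pto0 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l1} covers $w\le Z$. It also gives $S(Z)\pto0$, whence $Z\pto\infty$. For $w>Z$ write
\[
\frac{\widehat S(w)}{S(w)}=\Lambda(w)\Bigl(\frac wZ\Bigr)^{\alpha-\hat\alpha},
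\qquad\mbox{where }
\Lambda(w)=\frac{k}{nS(Z)}\cdot\frac{Z^\alpha S(Z)}{w^\alpha S(w)} .
\]
Both factors of $\Lambda(w)$ tend to 1 in probability, uniformly in $w>Z$. If $\Lambda(w)\ge1/2$ and $S(w)\ge\delta_n/2$, then
\[
1<\Bigl(\frac wZ\Bigr)^{\alpha}=\frac{k}{nS(w)\Lambda(w)}\le\frac{4k}{n\delta_n}.
\]
By (\ref{rate}), $(w/Z)^{\alpha-\hat\alpha}$ therefore also tends to 1 uniformly.
\end{proof}

\begin{lemma}\label{l3}
For every unit vector $\vv$ and every $\eps>0$ there is an $\eta>0$ such that the survival functions $S^\pm$ of
\[
Y_i^\pm=\vv^T\X_i\pm\eta\|\X_i\|_\infty
\]
satisfy the hypotheses of Lemma~\ref{l2}, and $S^+(w)\le(1+\eps)S^-(w)$ for all $w\in\R$.
\end{lemma}

\begin{proof}
For $-1<\eta<1$ put
\[
h_\eta(\x)=\vv^T\x+\eta\|\x\|_\infty,\qquad G_\eta(w)=\max(1,w)^\alpha\,\PP\bigl(h_\eta(\X_1)\ge w\bigr).
\]
At each $\x$, the function $h_\eta$ agrees with one of the nonzero linear forms $(\vv\pm\eta\mathbf e_j)^T\x$, where $\mathbf e_1,\ldots,\mathbf e_d$ is the standard basis. By (\ref{cont}), $h_\eta(\X_1)$ has no atoms, so $G_\eta$ is continuous on $\R$.

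The set $B_\eta=\{h_\eta\ge1\}$ lies in $\{\|\x\|\ge1/2\}$, which has finite $\nu$-measure. For $r>0$ we have $\{h_\eta\ge r\}=rB_\eta$, and its measure $r^{-\alpha}\nu(B_\eta)$ is continuous in $r$. Hence $\{h_\eta=1\}$, which contains $\partial B_\eta$, is $\nu$-null. By (\ref{mrv}) and (\ref{rad}), $G_\eta$ extends to a continuous function on the compact space $[-\infty,\infty]$, with
\[
G_\eta(-\infty)=1,\qquad G_\eta(\infty)=c\,\nu(B_\eta).
\]

For each $w\in[-\infty,\infty]$, $G_\eta(w)$ is nondecreasing in $\eta$ and tends to $G_0(w)$ as $\eta\to0$. The latter is dominated convergence, because $h_0(\X_1)$ has no atoms and $\nu\{h_0=1\}=0$. By Dini's theorem, applied as $\eta\downarrow0$ and as $\eta\uparrow0$, the convergence is uniform. By (\ref{pos}), $G_0$ is positive on $[-\infty,\infty]$ and hence bounded away from zero. So for small $\eta>0$ we have $0<G_\eta\le(1+\eps)G_{-\eta}$ on $[-\infty,\infty]$, which proves the lemma.
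\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Note first that, for fixed $\hat\alpha>0$, the estimator (\ref{Shat}) is monotone in the sample:
\begin{equation}\label{mono}
\mbox{if } Y_i\le Y_i' \mbox{ for all } i \mbox{ and } Z>0,\quad\mbox{then } \widehat S\le\widehat S'.
\end{equation}
Indeed, $S_n\le S_n'$ and $Z\le Z'$. This settles the cases $w\le Z$ and $w>Z'$, while for $Z<w\le Z'$ we have $\widehat S(w)<k/n<\widehat S'(w)$.

Fix $\eps\in(0,1)$. For each unit vector $\vv$, take $\eta=\eta(\vv)$ from Lemma~\ref{l3}. Finitely many of the open sets $N_\vv=\{\uu:\|\uu-\vv\|_1<\eta(\vv)\}$ cover the unit sphere. Apply Lemma~\ref{l2} to the corresponding finitely many samples $(Y_i^+)$ and $(Y_i^-)$. It yields an event of probability tending to one on which $\hat\alpha>0$ and, for each of these samples, $Z^\pm>0$ and
\[
\frac{S^\pm(w)}{1+\eps}\le\widehat S^\pm(w)\le(1+\eps)S^\pm(w)\qquad\mbox{whenever } S^\pm(w)\ge\delta_n/2 .
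\]
We argue on this event.

Let $\uu$ be any unit vector, and choose a set $N_\vv$ of the cover that contains it. Since $|(\uu-\vv)^T\x|\le\|\uu-\vv\|_1\|\x\|_\infty$, we have $Y_i^-\le\uu^T\X_i\le Y_i^+$ for all $i$. In particular the threshold of the projected sample is at least $Z^->0$, so $\widehat S_\uu$ is well defined. Also
\[
S^-\le S_\uu\le S^+\le(1+\eps)S^- .
\]
If $S_\uu(w)\ge\delta_n$, it follows that $S^\pm(w)\ge\delta_n/2$. Using (\ref{mono}), we obtain at every such $w$
\[
\frac{S_\uu}{(1+\eps)^2}\le\frac{S^-}{1+\eps}\le\widehat S^-\le\widehat S_\uu\le\widehat S^+\le(1+\eps)S^+\le(1+\eps)^2S_\uu .
\]

Finally, if $D(\x)\ge\delta_n$, then $S_\uu(\uu^T\x)\ge\delta_n$ for \emph{every} $\uu$. Put $w=\uu^T\x$ in the last display and take the infimum over $\uu$. This gives
\[
(1+\eps)^{-2}D(\x)\le R_n(\x)\le(1+\eps)^2D(\x)
\]
simultaneously for all such $\x$. Since $\eps$ was arbitrary, the theorem follows.
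\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alexander, K. S. (1987). Rates of growth and sample moduli for weighted empirical processes indexed by sets. \emph{Probab. Theory Related Fields} \textbf{75} 379--423.

Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). \emph{Regular Variation}. Cambridge Univ. Press.

Blum, J. R. (1955). On the convergence of empiric distribution functions. \emph{Ann. Math. Statist.} \textbf{26} 527--529.

Chang, L.-C. (1955). On the ratio of an empirical distribution function to the theoretical distribution function. \emph{Acta Math. Sinica} \textbf{5} 347--368.

de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.

DeHardt, J. (1971). Generalizations of the Glivenko--Cantelli theorem. \emph{Ann. Math. Statist.} \textbf{42} 2050--2055.

Donoho, D. L. and Gasko, M. (1992). Breakdown properties of location estimates based on halfspace depth and projected outlyingness. \emph{Ann. Statist.} \textbf{20} 1803--1827.

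Einmahl, J. H. J., Li, J. and Liu, R. Y. (2015). Bridging centrality and extremity: Refining empirical data depth using extreme value statistics. \emph{Ann. Statist.} \textbf{43} 2738--2765.

Goix, N., Sabourin, A. and Cl\'emen\c{c}on, S. (2015). Learning the dependence structure of rare events: A non-asymptotic study. arXiv:1505.06298.

He, Y. and Einmahl, J. H. J. (2017). Estimation of extreme depth-based quantile regions. \emph{J. R. Stat. Soc. Ser. B} \textbf{79} 449--461.

Jessen, A. H. and Mikosch, T. (2006). Regularly varying functions. \emph{Publ. Inst. Math. (Beograd)} \textbf{80(94)} 171--192.

Singha, S., Kratz, M. and Vadlamani, S. (2025). Discriminating tail behavior using halfspace depths: Population and empirical perspectives. arXiv:2506.01126.

Tukey, J. W. (1975). Mathematics and the picturing of data. In \emph{Proceedings of the International Congress of Mathematicians (Vancouver, 1974)} \textbf{2} 523--531.

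Weissman, I. (1978). Estimation of parameters and large quantiles based on the $k$ largest observations. \emph{J. Amer. Statist. Assoc.} \textbf{73} 812--815.

Wellner, J. A. (1978). Limit theorems for the ratio of the empirical distribution function to the true distribution function. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{45} 73--88.

\endgroup
\end{document}
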